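\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pf}{\noindent{\bf Proof}\ \ }
\newcommand{\eop}{\hfill$\Box$\medskip}
\title{On the validity of higher order HELP inequalities, and the first poles of the Titchmarsh--Weyl matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions on the coefficients of a $2n$th-order Sturm--Liouville equation for the validity of the HELP inequality, with no hypothesis on the spectrum. For arbitrary real coefficients and an arbitrary positive weight, the inequality holds uniformly on the intervals $[0,x]$ if and only if the lower order coefficients vanish and one explicit ratio of integrals is bounded. The latter condition says that the first $5n-4$ non-zero poles of the Dirichlet and Neumann Titchmarsh--Weyl matrices are comparable. For the inequality on $[0,\infty)$ with non-negative coefficients we obtain a simpler criterion under a doubling hypothesis, which always holds for the weight $1$. A fourth order example shows that this hypothesis cannot be dropped.
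\end{abstract}

\section{Introduction}

In \cite{BM} Brown and Marletta studied the equation
\begin{equation}
{\cal M}[f]:=\sum_{j=0}^n(-1)^j\bigl(p_jf^{(j)}\bigr)^{(j)}=\lambda wf\quad\mbox{on }[0,b)
\label{eq:ode}
\end{equation}
and the associated Hardy--Everitt--Littlewood--P\'olya (HELP) inequality
\begin{equation}
\Bigl(\int_0^X\sum_{j=0}^np_j|f^{(j)}|^2\Bigr)^2\le K\int_0^Xw|f|^2\int_0^X\frac{|{\cal M}[f]|^2}{w},
\label{eq:help}
\end{equation}
for smooth coefficients, $w=1$ and $X=b=\infty$. They proved a conjecture of Bennewitz: if the Dirichlet and Neumann Titchmarsh--Weyl matrices $M_D$ and $M_N$ are meromorphic, and the ranks of their residues at $0$ add up to $n$, then a finite $K$ exists. They then computed residues numerically to test individual equations. The underlying problem is to tell from the coefficients whether there is an inequality, and that is the subject of this paper.

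We assume that $0<b\le\infty$, that $p:=p_n$ and $w$ are positive almost everywhere, and that $1/p,w,p_0,\ldots,p_{n-1}$ are real and locally integrable on $[0,b)$. The expression ${\cal M}$ is understood in the quasi-differential sense. Whenever $X=b$ we also assume that all $p_j\ge0$. It suffices to consider real $f$.

Put $m=n-1$ and let $\Pi$ be the space of polynomials of degree at most $m$. By the {\bf jet} of $f$ we mean its Taylor polynomial of degree $m$ at $0$. Write
\[
D_X(f,\phi)=\int_0^X\sum_jp_jf^{(j)}\phi^{(j)},\qquad D_X[f]=D_X(f,f),\qquad\|f\|^2=\int_0^Xwf^2 .
\]
Let ${\cal H}_X$ consist of those $f$ for which $f^{(m)}$ is locally absolutely continuous and the last two integrals are finite. Inequality (\ref{eq:help}) is required for every $f\in{\cal H}_X$ for which there is a $g$ with $\|g\|<\infty$ and
\begin{equation}
D_X(f,\phi)=\int_0^Xwg\phi\quad\mbox{for all $\phi\in{\cal H}_X$ with jet }0;
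\label{eq:dom}
\end{equation}
then $g={\cal M}[f]/w$. For $X<b$ this is the maximal domain with natural (Neumann) conditions at $X$ and no condition at $0$. For $X=b$ in the limit-point case it is the whole maximal domain, since it contains the domain of a selfadjoint realisation with codimension $n$. We denote the best constant by $K(X)$, and say that the inequality holds {\bf uniformly} if $\sup_{X<b}K(X)<\infty$.

We shall use the Titchmarsh--Weyl matrices in variational form. If all $p_j\ge0$, put
\[
E^X_y[Q]=\min\{D_X[f]+y\|f\|^2:\ f\in{\cal H}_X\mbox{ has jet }Q\},\qquad y>0,\ Q\in\Pi .
\]
In the variables $Q(0),\ldots,Q^{(m)}(0)$ this quadratic form has the matrix $M_N(-y)^{-1}=-M_D(-y)$ of the problem on $[0,X)$. It increases with $X$, and $E^X_y\to E^b_y$ as $X\to b$ by weak compactness. Also $E^X_y\le E^X_{\rho y}\le\rho E^X_y$ for $\rho\ge1$.

For $n=1$ Everitt \cite{Ev} characterised validity in terms of the $m$-function. Criteria in terms of the coefficients, for $p_0=0$, were found by Bennewitz \cite{Ben} in the regular case and by Kostenko \cite{Kos} in the singular case. They require $\int_0^x1/p$ to grow at least like a positive power of $\int_0^xw$, uniformly over all scales. Such results depend on estimates of the scalar $m$-function, which go back to Kac and Krein \cite{KK} and are now available for all two-dimensional canonical systems \cite{LPW,Rei}. For $n\ge2$, Everitt's criterion was extended by Russell \cite{Rus} and Dias \cite{Dias}, then to Hamiltonian systems by Brown, Evans and Marletta \cite{BEM} and to abstract symmetric operators by Langer \cite{Lan}. All these extensions require knowledge of the $M$-matrix. We know of no earlier necessary and sufficient condition on the coefficients in any order above two.

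In section \ref{sec:unif} we determine all equations (\ref{eq:ode}) for which the inequality holds uniformly, and obtain a two-sided estimate of their $M$-matrices. The main tool is a finite rank approximation of the Riemann--Liouville operator, with constants independent of both weights. In section \ref{sec:half} we treat the inequality on $[0,\infty)$. In particular, for $w=1$ and $p_j\ge0$ we show that it is valid if and only if $p_0=\cdots=p_{n-1}=0$ and, for some $\Lambda>1$,
\begin{equation}
\int_0^{\Lambda x}\frac{dt}{p(t)}\ \ge\ 2\int_0^x\frac{dt}{p(t)}\qquad\mbox{for all }x>0 .
\label{eq:w1}
\end{equation}
Section \ref{sec:ex} contains three examples.

The constants implied by $\lesssim$ and $\asymp$ depend only on $n$ and on the constants in the hypotheses in force.

\section{The uniform HELP inequality}\label{sec:unif}

Put $d\nu=w(z)\,dz$ and $d\mu=dt/(m!^2p(t))$. For a compact interval $I\subset[0,b)$ define $V_I,T_I:L^2(I,\mu)\to L^2(I,\nu)$ by
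\[
V_Ih(z)=\int_I(z-t)_+^m\,h(t)\,d\mu(t),\qquad T_Ih(z)=\int_I(z-t)^m\,h(t)\,d\mu(t),
\]
where $(z-t)_+^0$ is the indicator of $z>t$. There is a unique bilinear form on $\Pi\times\Pi$ such that
\[
\langle(\cdot-t)^m,q\rangle=q(t)\quad\mbox{for all $t$ and $q$.}
\]
It is non-degenerate, and it satisfies $\langle Q,(a-\cdot)^m\rangle=Q(a)$ and $\langle T_Ih,q\rangle=\int_Ihq\,d\mu$. For $Q\in\Pi$ the solution of $T_Ih=Q$ of least norm is therefore a polynomial $h_Q\in\Pi$. We set
\[
A_I[Q]=\int_IQ^2d\nu,\qquad B_I[Q]=\int_Ih_Q^2\,d\mu,
\]
\[
\kappa(I)=\max_{Q\ne0}\frac{B_I[Q]}{A_I[Q]}=\max_{Q,q\ne0}\frac{\langle Q,q\rangle^2}{\int_IQ^2d\nu\int_Iq^2d\mu}.
\]
For $I=[0,x]$ we write $V_x$, $A_x$, $B_x$ and $\kappa(x)$. The number $\kappa([a,x])$ is determined by the first $2n-1$ moments of $w$ and $1/p$ on $[a,x]$. It is continuous and strictly decreasing in $x$, and tends to infinity as $x\downarrow a$.

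Consider the equation $(-1)^n(pf^{(n)})^{(n)}=\lambda wf$ on $[0,x]$, with natural conditions at $x$. Let $\alpha_1(x)\le\alpha_2(x)\le\cdots$ be its eigenvalues under Dirichlet conditions at $0$, and let $\beta_1(x)\le\beta_2(x)\le\cdots$ be its non-zero eigenvalues under Neumann conditions at $0$. These are the poles of $M_D$ and the non-zero poles of $M_N$ for this interval, repeated according to the rank of the residue.

Finally put
\[
N=5n-4,\qquad G(x)=\det\Bigl(\int_0^xz^{i+j}w(z)\,dz\Bigr)_{i,j=0}^m,
\]
\begin{align*}
J_D(x)&=\int\det\bigl[(z_i-t_1)_+^m,\ldots,(z_i-t_N)_+^m\bigr]^2\prod_{i=1}^Nw(z_i)\,dz_i\prod_{j=1}^N\frac{dt_j}{p(t_j)},\\
J_N(x)&=\int\det\bigl[1,z_i,\ldots,z_i^m,(z_i-t_1)_+^m,\ldots,(z_i-t_N)_+^m\bigr]^2\prod_{i=1}^{N+n}w(z_i)\,dz_i\prod_{j=1}^N\frac{dt_j}{p(t_j)} .
\end{align*}
Here $i$ labels the rows, and the integrals are over increasing sequences $(z_i)$ and $(t_j)$ in $[0,x]$.

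\begin{theorem}\label{th:main}
If the HELP inequality holds uniformly then $p_0=\cdots=p_{n-1}=0$ almost everywhere. When these coefficients vanish, the following are equivalent.
\begin{enumerate}
\item[(i)] The HELP inequality holds uniformly.
\item[(ii)] $\sup_{x<b}\beta_j(x)/\alpha_j(x)<\infty$ for $j=1,\ldots,5n-4$.
\item[(iii)] $\sup_{x<b}G(x)J_D(x)/J_N(x)<\infty$.
\end{enumerate}
If they hold then $K(b)<\infty$, the ratios $\beta_j(x)/\alpha_j(x)$ are bounded over all $j$ and $x$, and the Titchmarsh--Weyl matrix on $[0,b)$ satisfies
\begin{equation}
E^b_y[Q]\asymp y\int_0^xQ^2w\qquad\mbox{for }y=\kappa(x),\quad 0<x<b,\quad Q\in\Pi .
\label{eq:kac}
\end{equation}
\end{theorem}

\noindent{\bf Notes}
\begin{enumerate}
\item No regularity of $p$ or $w$ is assumed. The suprema in (i), (ii) and (iii) bound one another through functions which depend only on $n$.
\item For $n=1$ we have $1/\kappa(x)=\int_0^xw\int_0^x1/p$, and (\ref{eq:kac}) is the classical estimate for a string.
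\end{enumerate}

\subsection{Three lemmas}

The first lemma moves the problem to the negative real axis. For $n=1$ it is a variant of Kostenko's criterion \cite{Kos}, and a principle of the same kind underlies Parfenov's work on indefinite problems \cite{Par}.

\begin{lemma}\label{le:growth}
Let all $p_j\ge0$ and $0<X\le b$. Then $K(X)<\infty$ if and only if there is an $R>1$ such that
\begin{equation}
E^X_{Ry}\ge2E^X_y\qquad\mbox{for all }y>0 .
\label{eq:growth}
\end{equation}
Each of $K(X)$ and $R$ can be bounded in terms of the other alone.
\end{lemma}

\pf Let $K=K(X)<\infty$. The minimiser $f$ for $E^X_y[Q]$ satisfies (\ref{eq:dom}) with $g=-yf$, so $E^X_y[Q]\le(1+\sqrt K)\,y\|f\|^2$. Using $f$ as a trial function,
\[
E^X_{y/2}[Q]\le E^X_y[Q]-\frac y2\|f\|^2\le\Bigl(1-\frac1{2+2\sqrt K}\Bigr)E^X_y[Q].
\]
Iteration gives (\ref{eq:growth}).

Conversely, assume (\ref{eq:growth}), and let $f$ satisfy (\ref{eq:dom}) with $D_X[f]>0$. Let $Q$ be its jet and put $y=D_X[f]/\|f\|^2$, so that $E^X_y[Q]\le2D_X[f]$. The minimiser $u$ for $E^X_{y/R^3}[Q]$ satisfies $D_X[u]+R^{-3}y\|u\|^2\le D_X[f]/4$. Taking $\phi=f-u$ in (\ref{eq:dom}) gives
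\[
D_X[f]\le D_X(f,u)+\|g\|\,\|f-u\|\le\tfrac12D_X[f]+\bigl(1+\tfrac12R^{3/2}\bigr)\|f\|\,\|g\| .
\]
Hence $\sqrt{K(X)}\le2+R^{3/2}$. \eop

We shall often use (\ref{eq:growth}) in the form
\begin{equation}
E^X_{\rho y}\ge\tfrac12\rho^{\varepsilon}E^X_y\qquad(\rho\ge1),\qquad\varepsilon=\log2/\log R .
\label{eq:power}
\end{equation}

The next lemma involves no weights, and is the source of the uniformity in Theorem \ref{th:main}. The functional $\langle Q,\cdot\rangle$ in it is the polar form, or de Boor--Fix functional \cite{dBF}. The proof applies Rolle's theorem to Laguerre's polar derivatives.

\begin{lemma}\label{le:spline}
Let $r_1,\ldots,r_m,z$ be distinct real numbers and $Q(\zeta)=\prod_{i=1}^m(\zeta-r_i)$. Let
\[
\varphi_z(t)=\frac{(z-t)_+^m}{Q(z)}+\sum_{i=1}^m\frac{(r_i-t)_+^m}{Q'(r_i)(r_i-z)}
\]
be the divided difference of $(\cdot-t)_+^m$ at $r_1,\ldots,r_m,z$. If $q\in\Pi$ agrees with $\varphi_z$ at $n$ distinct real points, then $0\le\langle Q,q\rangle\le1$.
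\end{lemma}

\pf This is obvious for $m=0$, so let $m\ge1$. Take $z'<\min(z,r_1,\ldots,r_m)$ and let $\tilde q\in\Pi$ interpolate $\varphi_z-\varphi_{z'}$ at the given points. As $z'\to-\infty$ we have $\varphi_{z'}\to0$ pointwise, so $\tilde q\to q$. It is therefore enough to show that $c:=\langle Q,\tilde q\rangle$ lies in $[0,1]$.

Both $\varphi_z$ and $\varphi_{z'}$ equal $1$ near $-\infty$ and $0$ near $+\infty$. Thus $\psi=\varphi_z-\varphi_{z'}-\tilde q$ is the same polynomial near both ends of the line, and $\Psi_0(u,v)=v^m\psi(u/v)$ extends smoothly across $v=0$ away from the origin. It is piecewise a homogeneous polynomial of degree $m$. The pieces are separated by the lines $L_a=\{u=av\}$, $a\in\{r_1,\ldots,r_m,z,z'\}$, and the two pieces adjacent to $L_a$ differ by a multiple of $(av-u)^m$.

Put $\partial_i=r_i\partial_u+\partial_v$ and $\Psi_k=\partial_k\cdots\partial_1\Psi_0$, the derivatives being taken piecewise. Away from the origin, $\Psi_k$ is $C^1$ for $k\le m-2$ and continuous for $k=m-1$. Since
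\[
\partial_m\cdots\partial_1(av-u)^m=m!\,Q(a)=m!\,\langle Q,(a-\cdot)^m\rangle,
\]
and the powers $(a-\cdot)^m$ span $\Pi$, the function $\Psi_m/m!$ equals $1-c$ where $z'<u/v<z$ and equals $-c$ elsewhere.

We claim that for $k\le m-1$ the function $\Psi_k$ vanishes on at least $n-k$ lines through the origin. For $k=0$ this is the interpolation condition. Suppose that it holds for some $k\le m-2$, and put $r=r_{k+1}$. The affine line $u=rv+1$ has the direction of $\partial_{k+1}$, and meets every line through the origin other than $L_r$ exactly once. By Rolle's theorem, the number of zero lines other than $L_r$ falls by at most one on passing to $\Psi_{k+1}$. If $\Psi_k$ vanishes on $L_r$ then so does $\Psi_{k+1}$, which is its derivative along $L_r$. This proves the claim.

In particular $\Psi_{m-1}$ vanishes on two lines. Suppose that $c\notin[0,1]$. Then $\Psi_m$ has one strict sign, so $\Psi_{m-1}$ is strictly monotone on $u=r_mv+1$. Moreover $\Psi_{m-1}$ is piecewise linear, so $\Psi_{m-1}(r_m,1)$ is a value of $\Psi_m$ and is not zero. Hence $\Psi_{m-1}$ vanishes on at most one line, a contradiction. \eop

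\begin{lemma}\label{le:rank}
For every compact interval $I\subset[0,b)$ the following hold.
\begin{enumerate}
\item[(a)] For $Q\in\Pi$, the squared distance in $L^2(I,\nu)$ from $V_Ih_Q$ to $\Pi$ is at most $nA_I[Q]$.
\item[(b)] There is an operator $F$ of rank at most $2n-2$ whose Hilbert--Schmidt distance from $V_I$ satisfies $\|V_I-F\|_{HS}^2\le n^2/\kappa(I)$.
\end{enumerate}
\end{lemma}

\pf Take the zeros of the orthogonal polynomial of degree $n$ for $\nu$ on $I$. By Gaussian quadrature, the Lagrange polynomials for these nodes are orthogonal. So $\Pi$ has a $\nu$-orthogonal basis $Q_1,\ldots,Q_n$ of monic polynomials, each with $m$ distinct real zeros. Let $q_1,\ldots,q_n$ be such a basis for $\mu$.

(a) First let $Q$ be one of the $Q_i$, and define $\varphi_z$ from its zeros. If $U\in\Pi$ is the polynomial of degree less than $m$ interpolating $V_Ih_Q$ at these zeros, then
\[
V_Ih_Q(z)-U(z)=Q(z)\int_I\varphi_zh_Q\,d\mu=Q(z)\langle Q,\hat q\rangle ,
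\]
where $\hat q$ is the orthogonal projection of $\varphi_z$ onto $\Pi$ in $L^2(I,\mu)$. By Cramer's rule and the integral form of the Cauchy--Binet formula, $\hat q$ is the average of the Lagrange interpolants of $\varphi_z$ at $t_1,\ldots,t_n$ with respect to the probability measure on $I^n$ proportional to $\prod_{i<j}(t_i-t_j)^2\prod_jd\mu(t_j)$. (This description of least squares solutions goes back to Jacobi; see \cite{BT}.) Lemma \ref{le:spline} now gives $|V_Ih_Q-U|\le|Q|$. For general $Q$, expand in the basis $(Q_i)$ and use the Cauchy--Schwarz inequality.

(b) The norm of an $n\times n$ matrix is at most $n$ times its largest entry in modulus. So we can choose $Q=Q_i$ and $q=q_j$ with
\begin{equation}
\langle Q,q\rangle^2\ge n^{-2}\kappa(I)\int_IQ^2d\nu\int_Iq^2d\mu .
\label{eq:pair}
\end{equation}
Let $\tau_1,\ldots,\tau_m$ be the zeros of $q$, and let $\chi(z,t)$ be the divided difference of $\varphi_z$ at $\tau_1,\ldots,\tau_m,t$. The interpolant of $\varphi_z$ at these $n$ points is $q_z+\chi(z,t)q$, where $q_z$ has degree less than $m$ and does not depend on $t$. By Lemma \ref{le:spline},
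\[
0\le\langle Q,q_z\rangle+\chi(z,t)\langle Q,q\rangle\le1 .
\]
Since $\chi(z,t)\to0$ as $t\to+\infty$, we also have $0\le\langle Q,q_z\rangle\le1$. Hence $|\chi|\le1/|\langle Q,q\rangle|$. Interpolating first in $z$ and then in $t$ gives
\[
(z-t)_+^m=\sum_{i=1}^ml_i(z)(r_i-t)_+^m+Q(z)q_z(t)+Q(z)q(t)\chi(z,t),
\]
where the $l_i$ are the Lagrange polynomials for the zeros $r_i$ of $Q$. Each of the first two terms is a kernel of rank at most $m$. By (\ref{eq:pair}), the third has squared Hilbert--Schmidt norm at most $n^2/\kappa(I)$. \eop

\subsection{Proof of Theorem \ref{th:main}}

\noindent{\bf The lower order coefficients.}
Suppose that $K(x)<\infty$ for all $x<b$. Let $x_0\ge0$ be the largest number such that $p_0,\ldots,p_m$ vanish almost everywhere on $[0,x_0)$, and suppose that $x_0<b$. If $f$ has jet $0$, then $|f^{(j)}|^2\le C\int_0^xp|f^{(n)}|^2$ on $[0,x]$ for $j\le m$, with $C$ locally bounded in $x$. So there is an $x_1>x_0$ such that $D_x[f]\ge\frac12\int_0^xp|f^{(n)}|^2$ for all such $f$ and all $x\le x_1$.

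For these $x$ and each $Q\in\Pi$ there is therefore a unique $f$ with jet $Q$ satisfying (\ref{eq:dom}) with $g=0$. By (\ref{eq:help}), $D_x[f]=0$. Polarising in $Q$ and using (\ref{eq:dom}), we get $D_x(f,\phi)=0$ for every $\phi\in{\cal H}_x$. Thus $f$ solves ${\cal M}[f]=0$ with jet $Q$ and natural conditions at $0$. This is an initial value problem, so $f$ does not depend on $x$, and $f$ agrees with $Q$ on $[0,x_0]$.

Differentiating $D_x(f,\phi)=0$ in $x$, for $\phi=1,z,\ldots,z^m$ in turn, gives $p_jf^{(j)}=0$ almost everywhere on $[0,x_1]$ for $j\le m$. Choose $Q$ with $Q^{(j)}(x_0)=1$ for all $j\le m$. By continuity of the $f^{(j)}$, the coefficients $p_0,\ldots,p_m$ vanish on an interval to the right of $x_0$, a contradiction.

\medskip\noindent{\bf Reformulation.}
From now on $p_0=\cdots=p_m=0$. A function with jet $Q$ has the form $f=Q+V_xh$ on $[0,x]$, where $h=m!\,pf^{(n)}$ and $D_x[f]=\int_0^xh^2d\mu$. Minimising over $h$ gives, in $L^2([0,x],\nu)$,
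\begin{equation}
E^x_y[Q]=y\bigl((1+yV_xV_x^*)^{-1}Q,Q\bigr)\le yA_x[Q] .
\label{eq:res}
\end{equation}
Let $\pi$ be the orthogonal projection of this space onto $\Pi$. By the min-max principle, $1/\alpha_j$ and $1/\beta_j$ are the squared singular values of $V_x$ and $(1-\pi)V_x$ respectively, and $\alpha_j\le\beta_j\le\alpha_{j+n}$. Put
\[
S_k=\sum_{j\ge k}\frac1{\alpha_j},\qquad S_k'=\sum_{j\ge k}\frac1{\beta_j}\le S_k .
\]
Let $e_l$ and $e_l'$ be the elementary symmetric functions of degree $l$ in the $1/\alpha_j$ and the $1/\beta_j$. Then
\begin{equation}
S_1\cdots S_l/l!\le e_l\le S_1\cdots S_l,
\label{eq:sym}
\end{equation}
and likewise with primes. The upper bound holds because the $k$th index in an increasing sequence is at least $k$. The lower bound follows by summing over ordered sequences of distinct indices, since deleting $k-1$ terms leaves a sum of at least $S_k$.

By Fredholm's formula, $e_N$ is the $\mu$-integral over $t_1<\cdots<t_N$ of the Gram determinant of the functions $(\cdot-t_j)_+^m$. The same is true of $e_N'$ with $(1-\pi)(\cdot-t_j)_+^m$. The Gram determinant of the latter functions is that of $1,\ldots,z^m,(z-t_1)_+^m,\ldots,(z-t_N)_+^m$ divided by $G(x)$. So the Cauchy--Binet formula gives $e_N/e_N'=GJ_D/J_N$. By (\ref{eq:sym}), condition (iii) is equivalent to
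\begin{equation}
S_k\lesssim S_k'\qquad\mbox{for }1\le k\le N\mbox{ and all }x<b .
\label{eq:tails}
\end{equation}

\medskip\noindent{\bf (i) implies (ii).}
Fix $x$ and any $j$. By the min-max principle there is a unit vector $h$ in the span of the first $j$ eigenvectors of $V_x^*V_x$ with $\|(1-\pi)V_xh\|^2\le1/\beta_j$. Put $Q=\pi V_xh$. Formula (\ref{eq:res}) extends $E^x_y$ to a positive form on $L^2([0,x],\nu)$, and for $y\ge\alpha_j$ we have
\[
\tfrac12\le E^x_y[V_xh]\le1,\qquad E^x_y[(1-\pi)V_xh]\le y/\beta_j .
\]
If $\beta_j\ge8\alpha_j$, the triangle inequality gives $E^x_{\alpha_j}[Q]\ge1/8$ and $E^x_{\beta_j}[Q]\le4$. By (\ref{eq:power}), $(\beta_j/\alpha_j)^\varepsilon\le64$. So $\beta_j/\alpha_j$ is bounded independently of $j$ and $x$.

\medskip\noindent{\bf (ii) implies (iii).}
For $k\le N$, interlacing gives $S_k\le n/\alpha_k+S_k'\lesssim S_k'$, which is (\ref{eq:tails}).

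\medskip\noindent{\bf (iii) implies (i).}
We proceed in three steps.

\smallskip\noindent{\it Step 1. There is a $c>0$ with the following property. If $[0,x]$ is the union of at most two non-overlapping intervals $I$, each with $\kappa(I)\ge y$, then}
\begin{equation}
E^x_y\ge c\,yA_x .
\label{eq:lower}
\end{equation}
The operator $V_x$ differs from the direct sum of the $V_I$ by an operator of rank at most $n$. By Lemma \ref{le:rank}(b), it is within squared Hilbert--Schmidt distance $2n^2/y$ of an operator of rank at most $2(2n-2)+n=N$. Thus $yS_{N+1}\le2n^2$. By (\ref{eq:tails}) and (\ref{eq:sym}),
\[
\prod_{j\ge1}\Bigl(1+\frac y{\alpha_j}\Bigr)\le e^{2n^2}\prod_{k=1}^N(1+yS_k)\lesssim\max_{0\le l\le N}y^lS_1'\cdots S_l'\lesssim\prod_{j\ge1}\Bigl(1+\frac y{\beta_j}\Bigr).
\]
By the Schur complement formula, the compression of $(1+yV_xV_x^*)^{-1}$ to $\Pi$ has determinant
\[
\frac{\det\bigl(1+y(1-\pi)V_xV_x^*(1-\pi)\bigr)}{\det(1+yV_xV_x^*)}=\prod_{j\ge1}\frac{1+y/\beta_j}{1+y/\alpha_j}\ge c .
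\]
Its eigenvalues are at most $1$, so each is at least $c$. With (\ref{eq:res}) this proves (\ref{eq:lower}).

\smallskip\noindent{\it Step 2. There is a $C$ such that for all $x<b$, $x\le X\le b$ and $y>0$,}
\begin{equation}
E^X_y\le B_x+C\,yA_x .
\label{eq:upper}
\end{equation}
Take $I=[0,x]$ and $f=Q-V_xh_Q$, extended by zero beyond $x$. Since $T_Ih_Q=Q$, this function lies in ${\cal H}_X$. It has jet $Q$, and $D_X[f]=B_x[Q]$. By Lemma \ref{le:rank}(a), $\|f-\pi f\|^2\le nA_x[Q]$ on $[0,x]$. The function $f-\pi f$ has jet $Q-\pi f$, so (\ref{eq:lower}) with $y=\kappa(x)$ gives
\[
c\,\kappa(x)A_x[Q-\pi f]\le B_x[Q]+n\kappa(x)A_x[Q]\le(n+1)\kappa(x)A_x[Q].
\]
Hence $\|f\|^2\le CA_x[Q]$, which proves (\ref{eq:upper}).

\smallskip\noindent{\it Step 3. Inequality (\ref{eq:growth}) holds with $R$ independent of $X<b$.}
Fix $X$, $y$ and $Q$, and put $e=E^X_y[Q]$. If $\kappa(X)\ge y$, then (\ref{eq:lower}) gives $E^X_{y/R}[Q]\le(y/R)A_X[Q]\le e/(cR)$.

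Otherwise define $x_0<X$ by $\kappa(x_0)=y$; then $A_{x_0}[Q]\le e/(cy)$. Given $x_k<X$, put $y_k=\kappa(x_k)\le y$. Let $x_{k+1}$ be the largest point of $(x_k,X]$ such that $I_k=[x_k,x_{k+1}]$ satisfies $\kappa(I_k)\ge y_k$. Step 1 applies to $[0,x_k]\cup I_k$, and together with Step 2 it gives
\[
c\,y_kA_{x_{k+1}}\le E^X_{y_k}\le(1+C)\,y_kA_{x_k}.
\]
This has two consequences. First, $A_{x_k}[Q]\le C_1^ke/(cy)$, where $C_1=(1+C)/c$. Secondly, if $x_{k+1}<X$ then $\kappa(I_k)=y_k$, and so
\[
B_{I_k}[Q]\le y_kA_{x_{k+1}}[Q]\le e/c .
\]

Fix an integer $l\ge4/c$. If $x_k=X$ for some $k\le l$, then $E^X_{y/R}[Q]\le(y/R)A_X[Q]\le C_1^le/(cR)$. If not, average the $l$ functions $h_Q$ belonging to $I_0,\ldots,I_{l-1}$, each extended by zero. They are orthogonal, so $B_{x_l}[Q]\le e/(cl)\le e/4$. By (\ref{eq:upper}),
\[
E^X_{y/R}[Q]\le\frac e4+\frac{CC_1^l}{cR}\,e .
\]
In every case $E^X_{y/R}[Q]\le e/2$ for an $R$ depending only on $c$ and $C$. Lemma \ref{le:growth} now gives (i).

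\medskip
Finally, letting $X\to b$ in (\ref{eq:growth}) shows that $K(b)<\infty$, and (\ref{eq:kac}) follows from (\ref{eq:lower}) and (\ref{eq:upper}). \eop

\section{The HELP inequality on the half-line}\label{sec:half}

In this section $b=\infty$ and $E_y=E^\infty_y$. Put
\[
P(x)=\int_0^x\frac{dt}{p(t)},\qquad W_k(x)=\int_0^xz^{2k}w(z)\,dz,\qquad W=W_{n-1}.
\]
We call a function $F$ {\bf doubling} if $F(2x)/F(x)$ is bounded for $x>0$.

\begin{theorem}\label{th:half}
Let all $p_j\ge0$, and suppose that at least one of $P$ and $W$ is doubling. The following are equivalent.
\begin{enumerate}
\item[(a)] The HELP inequality holds on $[0,\infty)$.
\item[(b)] The HELP inequality holds uniformly.
\item[(c)] $p_0=\cdots=p_{n-1}=0$ almost everywhere, and there is a $\Lambda>1$ such that
\begin{equation}
P(X)\ge2P(x)\quad\mbox{whenever}\quad W(X)\ge\Lambda W(x).
\label{eq:PW}
\end{equation}
\end{enumerate}
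\end{theorem}

Condition (\ref{eq:PW}) is the second order condition of Bennewitz and Kostenko, with the weight $x^{2n-2}w(x)$ in place of $w$. Two special cases are immediate.

\begin{corollary}\label{co:one}
Let all $p_j\ge0$. If $w=1$, the HELP inequality holds on $[0,\infty)$ if and only if $p_0=\cdots=p_{n-1}=0$ and (\ref{eq:w1}) holds. If $p=1$, it holds if and only if $p_0=\cdots=p_{n-1}=0$ and $\int_0^xz^{2n-2}w(z)\,dz$ is doubling.
\end{corollary}

\subsection{Proof of Theorem \ref{th:half}}

We need two lemmas, in both of which $p_0=\cdots=p_m=0$. Call intervals $I_1,\ldots,I_n\subset(0,\infty)$ {\bf lacunary} if $\inf I_{i+1}\ge2\sup I_i$. They will arise as follows. Let $F$ be continuous and strictly increasing, with $F(2x)\le\Lambda F(x)$ and $\Lambda\ge2$. If $F(\xi_{i+1})=\Lambda F(\xi_i)>0$ for $0\le i<2n$, then $\xi_{i+1}\ge2\xi_i$, and the intervals
\begin{equation}
I_i=[\xi_{2i-2},\xi_{2i-1}],\qquad i=1,\ldots,n,
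\label{eq:lac}
\end{equation}
are lacunary. We also note that $W_k/W$ is non-increasing for $k\le m$. In particular every $W_k$, $k\le m$, is doubling if $W$ is.

\begin{lemma}\label{le:lac}
(a) Let $I_1,\ldots,I_n\subset[a,x]$ be lacunary, with $a>0$ and $\int_{I_i}1/p\ge\theta$. Then for $0\le k\le m$,
\[
E_y[z^k]\lesssim yW_k(a)+a^{2k-2m}\bigl(\theta^{-1}+yW(x)\bigr).
\]
(b) If $W$ is doubling then $A_x[\sum_kc_kz^k]\asymp\sum_kc_k^2W_k(x)$.
\end{lemma}

\pf Let $t_i\in I_i$, and let $l_1,\ldots,l_n$ be the Lagrange polynomials for these nodes. Since $|t_i-t_j|\ge\frac12\max(t_i,t_j)$ for $i\ne j$, the coefficient of $t^k$ in $l_i$ is $O(t_i^{-k})$.

(a) We have $z^k=\sum_i\langle z^k,l_i\rangle(z-t_i)^m$. Here $\langle z^k,l_i\rangle$ is a fixed multiple of the coefficient of $t^{m-k}$ in $l_i$, so it is $O(a^{k-m})$. Average this identity over each $t_i\in I_i$ with respect to $\mu$. We obtain a function $h$, supported in the $I_i$, with $T_{[0,x]}h=z^k$ and $|h|\lesssim a^{k-m}/\mu(I_i)$ on $I_i$. The trial function $z^k-V_xh$ equals $z^k$ on $[0,a]$, is $O(a^{k-m}z^m)$ on $[a,x]$, and continues by zero. This gives the bound.

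(b) Use (\ref{eq:lac}) with $F=W_k$ and $\xi_{2n}=x$, so that $\int_{I_i}z^{2k}w\gtrsim W_k(x)$. For $Q=\sum c_kz^k$, interpolation gives $c_k^2\lesssim\sum_iQ(t_i)^2t_i^{-2k}$. Averaging over $t_i\in I_i$ with respect to $z^{2k}w\,dz$ gives $c_k^2W_k(x)\lesssim A_x[Q]$. The opposite bound is the triangle inequality. \eop

Let $F^X_y$ be the form defined like $E_y$, but for the interval $[X,\infty)$ and with jets taken at $X$. The next proof uses the compound system, a standard device in the theory of total positivity \cite{Sch}.

\begin{lemma}\label{le:pos}
$F^X_y[Q]=\sum_{i,j=0}^m\gamma_{ij}Q^{(i)}(X)Q^{(j)}(X)$ with all $\gamma_{ij}\ge0$.
\end{lemma}

\pf It suffices to treat $[X,X']$ and let $X'\to\infty$. Let $f$ be the minimiser and $g=pf^{(n)}$, so that $g^{(n)}=(-1)^{n-1}ywf$. The vector $(f,\ldots,f^{(m)},g,\ldots,g^{(m)})$ satisfies a first order system. Its matrix has a non-negative superdiagonal, the entry $(-1)^{n-1}yw$ in the lower left corner, and no other entries. The minors of order $n$ of the fundamental matrix therefore satisfy a linear system with non-negative coefficients: the sign of the corner entry is cancelled on moving a row past $n-1$ others. They start from the minors of the identity, so they stay non-negative, and the principal ones are at least $1$.

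Write the last $n$ rows of the fundamental matrix at $X'$ as $(U_1\ U_2)$, with square blocks. The natural conditions say that $g,\ldots,g^{(m)}$ vanish at $X'$, so
\[
g^{(i)}(X)=-\sum_{j=0}^m(U_2^{-1}U_1)_{ij}f^{(j)}(X),\qquad0\le i\le m .
\]
By Cramer's rule, $(-1)^i(U_2^{-1}U_1)_{ij}\ge0$. Integration by parts shows that the minimum equals $-\sum_i(-1)^ig^{(i)}(X)f^{(m-i)}(X)$, and the result follows. \eop

\noindent{\bf (b) implies (a).} This is part of Theorem \ref{th:main}.

\medskip\noindent{\bf (a) implies (c).}
By (\ref{eq:power}), $E_y\to0$ as $y\to0$. The minimisers with jet $Q$ therefore converge to $Q$ locally uniformly, with their first $m$ derivatives, and $\int p_j|Q^{(j)}|^2=0$. Taking $Q=z^j$ gives $p_j=0$ for $j\le m$.

For $X>0$ put $Z(y)=yW(X)+F^X_y[z^m]$. We claim that
\begin{equation}
E^X_y[z^m]\gtrsim\min\Bigl\{\frac1{P(X)},\,yW(X)\Bigr\},\qquad E_y[z^m]\gtrsim\min\Bigl\{\frac1{P(X)},\,Z(y)\Bigr\}.
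\label{eq:top}
\end{equation}
Indeed, let $f$ have jet $z^m$ and $D_X[f]\le m!^2/(4P(X))$. The Cauchy--Schwarz inequality gives $f^{(m)}\ge m!/2$ on $[0,X]$. Hence $f^{(j)}\ge\frac12(z^m)^{(j)}$ there for all $j\le m$. The first bound follows, and the second follows from Lemma \ref{le:pos}.

Now suppose that $W(X)\ge\Lambda W(x)$ but $P(X)<2P(x)$. We show that $\Lambda$ is bounded.

First let $P$ be doubling. Use (\ref{eq:lac}) with $F=P$ and $\xi_{2n}=x$. Lemma \ref{le:lac}(a) gives $E_y[z^m]\lesssim1/P(x)+yW(x)$. With $y_0=1/(P(x)W(X))$, this and (\ref{eq:top}) yield
\[
E_{\Lambda y_0}[z^m]\lesssim1/P(x)\lesssim E_{y_0}[z^m].
\]
By (\ref{eq:power}), $\Lambda$ is bounded.

Next let $W$ be doubling, and fix $r\ge2$. If $\Lambda$ is large enough in terms of $r$, then $W(X)\ge r^2W(rx)$, and in particular $X>rx$. Take the trial function
\[
f(z)=z^m-\frac1{P(x)}\int_0^x(z-t)_+^m\frac{dt}{p(t)} .
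\]
We have $0\le f\le z^m$. For $z\ge rx$, $f$ is a polynomial with $|f^{(j)}|\le(m/r)(z^m)^{(j)}$ for $j\le m$. Beyond $X$, replace $f$ by the minimiser with the same jet at $X$. By Lemma \ref{le:pos},
\[
E_y[z^m]\lesssim\frac1{P(x)}+yW(rx)+\frac{Z(y)}{r^2}\lesssim\frac1{P(x)}+\frac{Z(y)}{r^2}.
\]
The function $Z$ is continuous and unbounded, and by (\ref{eq:top}) it tends to $0$ as $y\to0$. Choose $y_0$ with $Z(y_0)=1/P(x)$. Since $Z(r^2y_0)\le r^2Z(y_0)$, we get $E_{r^2y_0}[z^m]\lesssim E_{y_0}[z^m]$, with a constant independent of $r$. For large $r$ this contradicts (\ref{eq:power}). So $\Lambda$ is again bounded.

\medskip\noindent{\bf (c) implies (b).}
Iterating (\ref{eq:PW}) gives
\begin{equation}
\frac{P(X)}{P(x)}\ge\frac12\Bigl(\frac{W(X)}{W(x)}\Bigr)^\gamma\quad(x\le X),\qquad\gamma=\frac{\log2}{\log\Lambda}.
\label{eq:PWpower}
\end{equation}
Thus $W$ is doubling under either hypothesis. Enlarging $\Lambda$, we may assume that $\Lambda\ge2$ and $W(2x)\le\Lambda W(x)$.

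Fix $X<\infty$, and let $a=a(y)$ be the largest number in $(0,X]$ with $yP(a)W(a)\le1$. We claim that
\begin{equation}
E^X_y\Bigl[\sum_kc_kz^k\Bigr]\asymp y\sum_kc_k^2W_k(a).
\label{eq:diag}
\end{equation}
Since $y\|V_a\|_{HS}^2\le1$, the lower bound follows from (\ref{eq:res}) and Lemma \ref{le:lac}(b). For the upper bound it suffices to treat $z^k$. If $W(X)\le\Lambda^{2n}W(a)$, use $z^k$ itself as trial function. Otherwise $yP(a)W(a)=1$, and we use (\ref{eq:lac}) with $F=W$ and $\xi_0=a$. By (\ref{eq:PW}), $\int_{I_i}1/p\ge P(a)$. Lemma \ref{le:lac}(a) then gives
\[
E^X_y[z^k]\lesssim yW_k(a)+ya^{2k-2m}W(a)\le2yW_k(a).
\]

Now let $R>1$, $a'=a(Ry)$ and $\omega=W(a)/W(a')$. If $a'<a$ then $P(a)W(a)\le RP(a')W(a')$. So in every case (\ref{eq:PWpower}) gives $\omega^{1+\gamma}\le2R$. Since $W_k(a)\le\omega W_k(a')$, (\ref{eq:diag}) gives
\[
E^X_{Ry}\gtrsim(R/\omega)E^X_y\gtrsim R^{\gamma/(1+\gamma)}E^X_y .
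\]
For large $R$, independent of $X$, this is (\ref{eq:growth}). \eop

\subsection{A note on the scope of the results}

When $n\ge2$ and neither $P$ nor $W$ is doubling, Theorem \ref{th:main} still decides the uniform inequality, but it gives only a sufficient condition for $K(b)<\infty$. Equation 3 below shows that the two questions then have different answers. We have no coefficient criterion for the single inequality on $[0,b)$ in that case, nor when the lower order coefficients take negative values, as they do for the translated equations in \cite{BM}. We do not claim that the number $5n-4$ is the least possible.

\section{Examples}\label{sec:ex}

In all three examples $b=\infty$ and $p_0=\cdots=p_{n-1}=0$.

\begin{description}
\item[Equation 1] {\it Validity depends on the order.} Fix an integer $l\ge0$ and put $L_k=2^{k^2}$. Let $p=1$ and
\[
w(x)=e^{-x}+\sum_{k\ge1}L_k^{-2l}\,{\bf 1}_{[L_k,L_k+1]}(x).
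\]
If $m\le l$, then $W(x)\asymp x^{2m+1}$ for $x\le2$, and $W(2x)-W(x)$ is bounded for $x\ge1$. So $W$ is doubling. If $m>l$, then $W(2L_k)/W(L_k)\to\infty$. By Corollary \ref{co:one}, the inequality of order $2n$ holds exactly when $n\le l+1$.

\item[Equation 2] {\it Exponential coefficients.} Let $p=e^{-\sigma x}$ and $w=e^{\tau x}$ with $\sigma,\tau>0$, so that neither $P$ nor $W$ is doubling. The ratio $GJ_D/J_N$ is unchanged by translations, by dilations, and by multiplying $p$ or $w$ by a constant. As $x\to0$ it therefore tends to its value for constant coefficients. It also equals the same ratio formed on $[-x,0]$, where all three factors have finite positive limits as $x\to\infty$. By Theorem \ref{th:main} the inequality holds, uniformly, in every order.

\item[Equation 3] {\it A fourth order inequality which is valid but not uniform.} Let $n=2$. Dilating the variable and multiplying $p$ and $w$ by constants preserves HELP constants. It multiplies $E_y$ by a constant and rescales $y$ so that $yx^2P(x)W_0(x)$ is invariant.

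We construct $p$ and $w$ in stages. At the end of each stage they are defined on $[0,2]$, in the current units, with
\[
p=w=1\mbox{ on }[1,2],\qquad W_0(2)\le3,\qquad P(2)\le4 .
\]
Start with $p=w=1$ on $[0,2]$. At stage $k$ take $\delta=\delta_k\le1/400$, and put $Y=\delta^{-8/3}$ and $\eta=1/Y$. Rescale so that $[0,2]$ becomes $[0,\delta]$, $W_0(\delta)=1$, and $y=1$ becomes $y=Y$. Then $P(\delta)\le48\delta^{2/3}\le1$. On $(\delta,1)$ put $w=\eta$, and put $p=\eta$ on $[\frac12,\frac12+\eta]$ and $p=1/\eta$ elsewhere. On $[1,2]$ put $p=w=1$. In the original units this defines piecewise constant coefficients on $[0,\infty)$.

We claim that in the units of stage $k$, with absolute constants,
\begin{equation}
E_y[Q]\asymp yQ(0)^2+y^{1/4}Q'(0)^2\qquad(1\le y\le Y).
\label{eq:ex}
\end{equation}
For the lower bound, let $f$ be the minimiser. We have $y\|V_\delta\|^2\le48$, and at least a third of the mass on $[0,\delta]$ is spread uniformly over $[\delta/2,\delta]$. So $E_y[Q]\gtrsim yQ(0)^2$ by (\ref{eq:res}). Scaling on $[1,1+y^{-1/4}]$ gives $E_y[Q]\gtrsim y^{1/4}(f(1)^2+f'(1)^2)$. Moreover
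\[
Q(\tfrac12)=f(1)-\tfrac12f'(1)-\int_0^1(\tfrac12-t)f''\,dt,\qquad\int_0^1\frac{(\frac12-t)^2}{p}\,dt\lesssim Y^{-1/4}.
\]
Hence $E_y[Q]\gtrsim y^{1/4}Q(\frac12)^2$, and the lower bound follows.

For the upper bound with $Q=1$, cut off the constant function on $[1,2]$. For $Q=z$, let $f''$ be constant on $[\frac12,\frac12+\eta]$ and zero on the rest of $[0,1]$, with the constant chosen so that $f(1)=0$. Then
\[
|f'(1)|\lesssim1,\qquad D_1[f]+y\int_0^1wf^2\lesssim1+y\delta^2,
\]
and $y\delta^2\le y^{1/4}$ for $y\le Y$. Bringing $f$ to zero on $[1,1+y^{-1/4}]$ costs $O(y^{1/4})$. This proves (\ref{eq:ex}).

In the original units we also have $E_y[Q]\asymp y^{3/4}Q(0)^2+y^{1/4}Q'(0)^2$ for $y\ge1$. This range and the ranges in (\ref{eq:ex}) are adjacent and cover $(0,\infty)$. Within each of them $E_{\rho y}\ge c\rho^{1/4}E_y$, with an absolute $c\le1$. Choose $R$ with $c^2R^{1/4}\ge2$, and then choose $\delta_k\to0$ so that every $Y>R$. Each interval $[y,Ry]$ meets at most two ranges, so (\ref{eq:growth}) holds and $K(\infty)<\infty$.

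Now truncate at $X=1+\delta$ in the units of stage $k$. Continuing the last trial function linearly beyond $1$ gives $E^X_y[z]\lesssim1+y\delta^2$, while (\ref{eq:top}) gives $E^X_y[z]\gtrsim\min(1,y\delta)$. So $E^X_y[z]\asymp1$ for $\delta^{-1}\le y\le\delta^{-2}$. By (\ref{eq:power}), the constants $K(X)$ are unbounded. Condition (\ref{eq:PW}) fails as well, because $W(1+\delta)/W(1)\gtrsim1/\delta$ while $P(1+\delta)<2P(1)$. Thus the doubling hypothesis cannot be removed from Theorem \ref{th:half}.
\end{description}

\end{document}
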